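\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[K\"ahler--Einstein metrics and Hessenberg varieties]
{K\"ahler--Einstein metrics and regular semisimple Hessenberg varieties of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

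\begin{abstract}
We prove that, for every $n\ge4$, a general regular semisimple Hessenberg variety of codimension one in the full flag variety $\Fl(\C^n)$ is K-polystable and hence carries a K\"ahler--Einstein metric. For its image in the variety of point--hyperplane flags, we obtain the same conclusion for every regular semisimple matrix. This establishes the generic case of the first assertion, and the whole second assertion, of a conjecture of Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers. We also show that its third assertion, on log Fano pairs, is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex $n\times n$ matrix, and let $h$ be a nondecreasing map from $[n]=\{1,\dots,n\}$ to itself with $h(j)\ge j$. They determine the Hessenberg variety
\[
\Hess(S,h)=\{V_\bullet\in\Fl(\C^n)\mid SV_j\subset V_{h(j)}\quad(\forall j\in[n])\}.
\]
If $S$ is regular semisimple, that is, has $n$ distinct eigenvalues, then $\Hess(S,h)$ is smooth (\cite{DPS}) and the centralizer $\T\cong(\C^*)^n$ of $S$ acts on it.

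Suppose that this smooth variety is connected and differs from $\Fl(\C^n)$. Jang, Kuroki, Masuda, Sato and Zeng \cite{JKMSZ} identified the reductive part of $\Aut^0(\Hess(S,h))$ with $\T/\C^*$ and expected the unipotent part to vanish. This was confirmed by Brosnan et al.\ \cite{B+} in codimension one, and by Masuda, Sato and Zeng \cite{MSZ} in general. For a Fano manifold, a unipotent part is Matsushima's obstruction to a K\"ahler--Einstein metric (\cite{Mat}). One is thus led to ask whether the metric exists. By \cite{Ber,CDS,Tian}, it exists if and only if the manifold is K-polystable.

We study this question for $n\ge 4$ and the varieties
\[
\begin{split}
X(S)&=\{V_\bullet\in\Fl(\C^n)\mid SV_1\subset V_{n-1}\}=\Hess(S,(n-1,n,\dots,n)),\\
Y(S)&=\{(V_1\subset V_{n-1}\subset\C^n)\mid SV_1\subset V_{n-1}\}.
\end{split}
\]
Both are Fano manifolds when $S$ is regular semisimple. Brosnan et al.\ \cite[\S1.4]{B+} conjecture that, for every such $S$, the variety $X(S)$, the variety $Y(S)$ and the pairs $(\Fl(\C^n),cX(S))$ with $0<c<1$ are K-polystable. The main theorem concerns $X(S)$.

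\begin{theorem}\label{theo:main}
For each $n\ge4$, there is a Zariski open dense set of regular semisimple matrices $S$ for which $X(S)$ is K-polystable. For these $S$, the manifold $X(S)$ admits a K\"ahler--Einstein metric.
\end{theorem}

\begin{remark}
(1) The manifolds $X(S)$ have dimension $\binom n2-1$ and $n-2$ moduli (\cite{B+}). The torus $\Aut^0(X(S))$ acts with complexity $n(n-3)/2$. Hence the known criteria for toric varieties, torus actions of complexity one and spherical varieties (\cite{WZ,IS,Del}) do not apply to them.

(2) Theorem~\ref{theo:main} falls short of the conjecture in that $S$ is general. We do not know whether the exceptional set is empty. For comparison, K-polystability of general Fano complete intersections in projective space was obtained recently in \cite{CDD}.
\end{remark}

The proof passes through a singular variety. We specialize $S$ to a matrix $S_0$ of rank two, so that $\GL_{n-2}(\C)$ acts on $X(S_0)$. The multiplicity spaces of this action on the anticanonical ring turn out to be complete linear systems on $(\PP^1)^{n-2}$. We estimate a valuation on each of them by ordering the factors $\PP^1$ in a way that depends on the highest weight. This reduces the K-polystability of $X(S_0)$ to a condition on a barycenter, of the kind found by Delcroix \cite{Del} for spherical varieties. We verify the condition with the FKG inequality, and then deform $S_0$.

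A simpler form of the same estimate settles the conjecture for $Y(S)$.

\begin{theorem}\label{theo:main2}
For $n\ge4$ and every regular semisimple $S$, the manifold $Y(S)$ is K-polystable.
\end{theorem}

The closest earlier results to Theorem~\ref{theo:main2} are those of S\"u\ss\ \cite{Su} and Cable \cite{Ca} on symmetric Fano varieties with a torus action, and of Fujita \cite{Fu2} on hyperplane arrangements. The case $n=4$ has complexity one and lies within the scope of \cite{Su,IS}.

Section~\ref{sect:val} contains the estimates for valuations and the proof of Theorem~\ref{theo:main2}. Section~\ref{sect:Hess} reduces Theorem~\ref{theo:main} to the barycenter condition, which is proved in Section~\ref{sect:bary}. In Section~\ref{sect:pair} we point out that the conjecture fails for pairs.

For a real number $t$, we write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

\section{Valuations and K-stability}\label{sect:val}

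\subsection{The valuative criterion}
All valuations in this paper are trivial or divisorial, the latter meaning $c\cdot\mathrm{ord}_E$ with $c\in\Q_{>0}$. For a finite-dimensional space $W$ of functions or sections, let $\mean_v(W)$ be the largest average of $v$ over a basis of $W$. For a $\Q$-Fano variety $X$, let $A_X(v)$ be the log discrepancy and put
\[
\cS_X(v)=\lim_{\ell\to\infty}\frac1\ell\mean_v\bigl(H^0(X,-\ell K_X)\bigr),\qquad \beta(v)=A_X(v)-\cS_X(v).
\]
A one-parameter subgroup of $\Aut(X)$ defines a \emph{weight valuation}, whose value on a sum of eigenfunctions of distinct weights is the lowest weight. These valuations correspond to product test configurations. We use the equivariant form of the Fujita--Li criterion.

\begin{theorem}[{\cite{Fu1,Li,LX}, \cite[Theorem 1.1 and Corollary 4.14]{Zh2}}]\label{theo:crit}
Let a connected reductive group $G$ act on a $\Q$-Fano variety $X$. Suppose that $\beta(v)\ge0$ for every $G$-invariant divisorial valuation $v$, with equality only for multiples of weight valuations of the center of $G$. Then $X$ is K-polystable.
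\end{theorem}

\subsection{Leading exponents}
Let $K$ be a function field of dimension $k$ over $\C$, and $\omega\neq0$ a rational $k$-form. Put $A(v;\omega)=c(1+\mathrm{ord}_E\,\omega)$ for $v=c\cdot\mathrm{ord}_E$, and $A(v;\omega)=0$ for trivial $v$. If $\omega\otimes\sigma$ is a nowhere vanishing section of $K_X\otimes L$, where $\sigma$ is a section of a line bundle $L$, then
\begin{equation}\label{eq:A}
A_X(v)=A(v;\omega)+v(\sigma).
\end{equation}
For a tuple $f=(f_1,\dots,f_k)$, we write $df$ and $\dlog f$ for the corresponding wedge products. Taking the residue along $E$ gives the following standard fact.
\begin{itemize}
\item[$(*)$] $A(v;\dlog f)\ge0$, with equality if and only if the initial forms of the $f_j$ in $\mathrm{gr}_vK$ are algebraically independent. Tuples with equality exist.
\end{itemize}
We call $v$ a \emph{Gauss extension} from $K'$ to $K=K'(t_1,\dots,t_r)$ if
\[
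v\Bigl(\sum h_et^e\Bigr)=\min_e v(h_et^e)\qquad(h_e\in K').
\]
In this case $(*)$ gives $A(v;\omega'\wedge\dlog t)=A(v|_{K'};\omega')$ for top forms $\omega'$ of $K'$. For example, suppose that a torus fixes $K'$ and acts on the $t_j$ by independent characters. Then every invariant valuation is a Gauss extension.

The next lemma is an elementary variant of the argument behind Zhuang's product theorem \cite{Zh1}.

\begin{lemma}\label{lemm:lead}
Let $w$ be a valuation of $\C(x_1,\dots,x_k)$, and let $w_j$ be its restriction to $K_j=\C(x_1,\dots,x_j)$. Define $A_1,\dots,A_k$ by
\[
A_1+\dots+A_j=A(w_j;dx_1\wedge\dots\wedge dx_j).
\]
\begin{enumerate}
\item $w(x_j-f)\le A_j$ for every $f\in K_{j-1}$.
\item If $W$ has a monomial basis $\{x^e\}$, then $\mean_w(W)$ is at most the average of $\sum_je_jA_j$ over this basis.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$ we can write $dx_1\wedge\dots\wedge dx_{j-1}=g\dlog f$ over $K_{j-1}$ with $w(g)=A_1+\dots+A_{j-1}$. For $F\in K_j^\times$ we have
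\[
\frac{\partial F/\partial x_j}{F}\,dx_1\wedge\dots\wedge dx_j=g\dlog f\wedge\dlog F.
\]
Applying $(*)$ again, we get $w(F)\le w(\partial F/\partial x_j)+A_j$. This gives (1).

Now let $F$ be a polynomial. Differentiate it as often as possible in $x_k$ without killing it, then in $x_{k-1}$, and so on. We find $w(F)\le\sum e_jA_j$, where $e$ is the lexicographic leading exponent of $F$. A subspace of dimension $r$ has $r$ distinct leading exponents. Hence, for each $c$, the dimension of $\{F\in W\mid w(F)\ge c\}$ is at most the number of basis monomials with $\sum e_jA_j\ge c$. This gives (2).
\end{proof}

\subsection{A cycle of points on the line}
Let $k\ge2$, let $w$ be a valuation of $\C(q_1,\dots,q_k)$, and let $A$ be its log discrepancy on $(\PP^1)^k$. The order of contact
\[
\delta(q,q')=w(q-q')+w(q)^-+w(q')^-\ge0
\]
is invariant under $\PGL_2(\C)$ and satisfies $\delta(q,q'')\ge\min(\delta(q,q'),\delta(q',q''))$. Fix $\gamma\in\C\setminus\{0,1\}$ and put
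\[
q_{k+1}=\gamma q_1,\qquad d_j=\delta(q_j,q_{j+1})\quad(j\in[k]),\qquad d=\min_jd_j.
\]

\begin{lemma}\label{lemm:cycle}
We have $|w(q_j)|\ge d$ and $A\ge\sum_j|w(q_j)|$. Let $\tau\in\Z^k$ and $r_j=\tau_j^++\tau_{j-1}^-$, with indices modulo $k$. If $r_j\le2\ell$ for all $j$, then the space $W=H^0((\PP^1)^k,\cO(2\ell-r_1,\dots,2\ell-r_k))$ satisfies
\begin{align}
\mean_w(W)&\le\ell A-\tfrac12\sum_j|\tau_j|d_j,\label{eq:cyc1}\\
\mean_w(W)&\le\ell A-\tfrac12\sum_j|\tau_j|d-\tfrac12(A-kd)\min_jr_j.\label{eq:cyc2}
\end{align}
\end{lemma}

\begin{proof}
Going once around the cycle gives $|w(q_j)|=\delta(q_j,\gamma q_j)\ge d$. Choose $x_j\in\{q_j,q_j^{-1}\}$ with $w(x_j)\ge0$. Apply Lemma~\ref{lemm:lead} to these coordinates in any order, and let $A_j$ be the number attached to $x_j$. Then
\[
\sum_jA_j=A,\qquad A_j\ge|w(q_j)|\ge d,\qquad \mean_w(W)\le\ell A-\tfrac12\sum_jr_jA_j.
\]
Since $\sum r_j=\sum|\tau_j|$, everything except \eqref{eq:cyc1} follows.

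For \eqref{eq:cyc1} we choose the order according to $\tau$. Delete from the cycle an edge $(j_0,j_0+1)$ with $d_{j_0}=d$. Any orientation of the remaining path is acyclic. So there is an order in which, for all $j\ne j_0$, the variable $x_j$ comes after $x_{j+1}$ if $\tau_j>0$, and before it if $\tau_j<0$. By Lemma~\ref{lemm:lead}(1), the number attached to the later of the two variables is at least $d_j$. For $j=j_0$ both numbers are at least $d_j$. Therefore
\[
\sum_jr_jA_j=\sum_j(\tau_j^+A_j+\tau_j^-A_{j+1})\ge\sum_j|\tau_j|d_j.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main2}}
We may take $S=\mathrm{diag}(s_1,\dots,s_n)$. With $z_i=x_iy_i$, we have
\[
Y=Y(S)=\Bigl\{(x,y)\in\PP^{n-1}\times\PP^{n-1}\Bigm|\sum z_i=\sum s_iz_i=0\Bigr\},
\]
and $-K_Y=\cO(n-2,n-2)$. The two equations define a space $\PP^{n-3}$ with coordinates $z_i$. Since any two of the $z_i$ can be eliminated, the hyperplanes $z_i=0$ have simple normal crossings in it. Also $\C(Y)=\C(\PP^{n-3})(t_1,\dots,t_{n-1})$ with $t_i=x_i/x_n$.

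Let $v$ be $\T$-invariant. It is a Gauss extension of its restriction $w$ to $\C(\PP^{n-3})$. Put $A=A_{\PP^{n-3}}(w)$, $\alpha=\min_iv(z_i)$ and $d_i=v(z_i)-\alpha$. Then $\sum d_i\le A$ by the normal crossing property. From $dx_i\wedge dy_i=\dlog x_i\wedge dz_i$, adjunction and \eqref{eq:A}, we obtain
\[
A_Y(v)=A+(n-2)\alpha.
\]

The weight spaces of $H^0(Y,\cO(\ell,\ell))$ are indexed by $\mu\in\Z^n$ with $\sum\mu_i=0$. The one of weight $\mu$ is
\[
\prod_ix_i^{\mu_i^+}y_i^{\mu_i^-}\cdot H^0(\PP^{n-3},\cO(e)),\qquad e=\ell-\tfrac12\sum|\mu_i|.
\]
By Lemma~\ref{lemm:lead}(2), applied in a chart meeting the center of $w$, the mean of $v$ on this space is at most
\[
\ell\alpha+\tfrac12\sum|\mu_i|d_i+\tfrac12\sum\mu_i(v(x_i)-v(y_i))+\frac{eA}{n-2}.
\]
The weight multiplicities are invariant under permutations and under $\mu\mapsto-\mu$. So the third term averages to zero, and the average of $|\mu_i|/2\ell$ tends to a constant $c>0$ independent of $i$. Hence
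\[
\beta(v)\ge A-(n-2)c\sum d_i-(1-nc)A\ge2cA\ge0.
\]
If $\beta(v)=0$, then $w$ is trivial, so $v$ is a multiple of a weight valuation of $\T$. Theorem~\ref{theo:crit} now applies.\qed

\section{Hessenberg varieties of codimension one}\label{sect:Hess}

Put $k=n-2\ge2$ and label the coordinates of $\C^n$ by $\mathrm p,\mathrm q,1,\dots,k$. Fix $\gamma\ne0,1$ and set
\[
S_0=\mathrm{diag}(\gamma,1,0,\dots,0),\qquad X_0=X(S_0),\qquad G=(\C^*)^2\times\GL_k(\C).
\]
The group $G$ acts on $X_0$. The variety $X_0$ is a flag bundle over the connected complete intersection $Y(S_0)$. By the Jacobian criterion, $Y(S_0)$ is singular only along $x_{\mathrm p}=x_{\mathrm q}=y_{\mathrm p}=y_{\mathrm q}=0$, where it is locally the product of a threefold node and a smooth variety. Thus $X_0$ is irreducible, Gorenstein and terminal.

Let $L_j=\det V_j^*$. The divisor $X_0$ has class $L_1+L_{k+1}$, so
\[
-K_{X_0}=\sum_{j=1}^{k+1}\lambda_jL_j,\qquad\lambda=(1,2,\dots,2,1).
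\]
In particular $X_0$ is a $\Q$-Fano variety.

\begin{proposition}\label{prop:X0}
The variety $X_0$ is K-polystable.
\end{proposition}

We first deduce the main theorem from this proposition.

\begin{lemma}\label{lemm:rank}
Every torus in $\Aut(X_0)$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
For $j\in[n-2]$, consider the projection of $X_0$ to the variety of all flags $V_j\subset V_{j+1}$. Each fiber is a flag bundle over the zero set of a bilinear form on $\PP^{j-1}\times\PP^{n-j-2}$, so it is nonempty and connected. By Blanchard's lemma (\cite[Proposition 4.2.1]{BSU}), the action of $\Aut^0(X_0)$ descends. This gives a homomorphism $\Aut^0(X_0)\to\PGL_n(\C)$ for each $j$. Consecutive ones agree, because they induce the same action on a Grassmannian. Hence $\Aut^0(X_0)\subset\PGL_n(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:main}$]
For diagonal $S$ near $S_0$, the $X(S)$ form a Gorenstein family of $\Q$-Fano varieties. K-semistability is Zariski open, and the stack of K-semistable $\Q$-Fano varieties of given dimension and volume has a good moduli space $M$ (see \cite{Xu}). By Proposition~\ref{prop:X0}, $X_0$ is a closed point of this stack. By \cite[Theorem 4.12]{AHR}, over an \'etale neighborhood of $[X_0]\in M$ the stack is a quotient of an affine scheme by $\Aut(X_0)$. So there is a Zariski neighborhood $U$ of $[X_0]$ such that the automorphism group of every K-semistable variety over $U$ embeds in $\Aut(X_0)$.

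For $S$ in a Zariski neighborhood of $S_0$, the variety $X(S)$ is K-semistable and lies over $U$. Suppose that it is not K-polystable. By \cite[Theorem 1.4 and Lemma 3.1]{LWX}, it has a non-product $\T$-equivariant special test configuration with K-semistable central fiber $X'$. Then $X'$ also lies over $U$. Since the test configuration is not a product, the $n$-dimensional torus $(\T/\C^*)\times\C^*$ acts on $X'$ with finite kernel. This contradicts Lemma~\ref{lemm:rank}. The theorem follows, since conjugate matrices give isomorphic varieties.
\end{proof}

\subsection{Coordinates and sections}
Represent a flag by an invertible matrix whose first $j$ columns span $V_j$. For a list $I$ of $j$ rows, let $[I]\in H^0(L_j)$ be the minor on these rows and the first $j$ columns. For $\epsilon\in\{\mathrm p,\mathrm q\}$ put
\[
a_{j,\epsilon}=[\epsilon,1,\dots,j-1],\qquad b_j=[1,\dots,j],\qquad c_j=[\mathrm p,\mathrm q,1,\dots,j-2].
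\]
These are invariant under the lower unitriangular group $N\subset\GL_k(\C)$.

Where $b_1\cdots b_k\ne0$, column operations bring the rows $1,\dots,k$ to the form $(u\ 0\ 0)$ with a unique $u\in N$. Let $z_j\in\C^2$ be the part of the $j$-th column in the rows $\mathrm p,\mathrm q$. Then $(u,z_1,\dots,z_k,[z_{k+1}])$ identifies this open subset of $\Fl(\C^n)$ with $N\times(\C^2)^k\times\PP^1$. In this normal form $b_j=1$, $a_{j,\epsilon}=\pm z_{j,\epsilon}$ and $c_{j+1}=\pm\det(z_j,z_{j+1})$. Hence
\begin{equation}\label{eq:rel}
a_{j,\mathrm p}a_{j+1,\mathrm q}-a_{j,\mathrm q}a_{j+1,\mathrm p}=\pm b_jc_{j+1}\qquad(j\in[k]).
\end{equation}

Put $q_j=a_{j,\mathrm p}/a_{j,\mathrm q}$ for $j\in[k+1]$, and $t_j=b_j/a_{j,\mathrm q}$ for $j\in[k]$. The equation of $X_0$ is $a_{1,\mathrm q}a_{k+1,\mathrm q}(\gamma q_1-q_{k+1})=0$. Thus $q_{k+1}=\gamma q_1$ on $X_0$, and
\[
\C(X_0)=\C(q,t,u),\qquad q=(q_1,\dots,q_k),\quad t=(t_1,\dots,t_k).
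\]
The form $du\wedge dq\wedge dq_{k+1}\wedge\dlog t\otimes\prod_ja_{j,\mathrm q}^2$ is a rational section of the trivial bundle $K_{\Fl(\C^n)}+2\sum L_j$. It has no zeros or poles on our chart. It has none elsewhere either, because the prime divisors $b_j=0$ have independent classes. Taking the residue, we find that
\begin{equation}\label{eq:form}
du\wedge dq\wedge\dlog t\otimes\prod_ja_{j,\mathrm q}^{\lambda_j}\quad\text{is regular and nowhere zero on }X_0.
\end{equation}

For $\ell\ge1$ and $\tau\in\Z^k$, put
\begin{equation}\label{eq:m}
m_1=\ell-\tau_1^+,\qquad m_j=2\ell-\tau_j^+-\tau_{j-1}^-\quad(2\le j\le k),\qquad m_{k+1}=\ell-\tau_k^-.
\end{equation}
If all $m_j\ge0$, let $W_\tau$ be the space of sections
\begin{equation}\label{eq:W}
F\cdot\prod_{j=1}^kb_j^{\tau_j^+}c_{j+1}^{\tau_j^-},
\end{equation}
where $F$ is a polynomial, homogeneous of degree $m_j$ in $(a_{j,\mathrm p},a_{j,\mathrm q})$ for each $j$.

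On $\Fl(\C^n)$, the space $W_\tau$ has dimension $\prod(m_j+1)$. It consists of $N$-invariant sections of $\ell\sum\lambda_jL_j$ whose degree in row $j$ is $\nu_j=\tau_j+\ell\sum_{i>j}\lambda_i$. By the Gelfand--Tsetlin branching rule, applied twice, the $\GL_k(\C)$-module with highest weight $\nu$ has multiplicity $\prod(m_j+1)$ if all $m_j\ge0$, and multiplicity zero otherwise. So the $W_\tau$ are exactly the multiplicity spaces. (This description of two-step branching is classical; compare \cite{Mo}.)

Restriction to $X_0$ is surjective on sections, since $\ell\sum\lambda_jL_j-L_1-L_{k+1}$ is nef and so has no $H^1$. From now on $W_\tau$ denotes the restricted space. Substituting $q_{k+1}=\gamma q_1$ in $F$ gives
\begin{equation}\label{eq:mult}
W_\tau\cong H^0\bigl((\PP^1)^k,\cO(m_1+m_{k+1},m_2,\dots,m_k)\bigr),
\end{equation}
which is the space $W$ of Lemma~\ref{lemm:cycle}.

Give each $\tau$ the dimension of its isotypic component as weight. By Weyl's dimension formula, the distribution of $\tau/\ell$ converges to a probability measure on $\R^k$. Its density is proportional to
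\begin{equation}\label{eq:density}
(m_1+m_{k+1})m_2\cdots m_k\prod_{i<j}\bigl(2(j-i)+\tau_i-\tau_j\bigr)\quad\text{on }\{m_1,\dots,m_{k+1}\ge0\},
\end{equation}
where now $\ell=1$ in \eqref{eq:m}. Let $\E$ denote the mean for this measure, and put
\[
P_i=\E(\tau_1+\dots+\tau_i).
\]
The symmetry $\tau_j\mapsto-\tau_{k+1-j}$ gives $P_k=0$ and $P_i=P_{k-i}$. The following will be proved in Section~\ref{sect:bary}.

\begin{proposition}\label{prop:bary}
$P_i>0$ for $1\le i\le k-1$.
\end{proposition}

\subsection{Invariant valuations}
Let $v$ be a $G$-invariant valuation on $X_0$, and let $w$ be its restriction to $\C(q)$. Define $A$, $d_j$ and $d$ as in Lemma~\ref{lemm:cycle}, and put
\[
\alpha_j=\min_\epsilon v(a_{j,\epsilon}),\qquad\xi_j=v(b_j)-\alpha_j,\qquad\eta_j=v(c_{j+1})-\alpha_{j+1}.
\]
By \eqref{eq:rel}, $d_j=\xi_j+\eta_j$.

\begin{lemma}\label{lemm:inv}
\leavevmode
\begin{enumerate}
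\item $v$ is a Gauss extension of $w$ in the variables $t,u$, and the variables $u$ have value $0$.
\item $A_{X_0}(v)=A+\sum_j\lambda_j\alpha_j$.
\item $\xi_1\le\dots\le\xi_k$ and $\eta_1\ge\dots\ge\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minors that differ by a permutation of the rows $1,\dots,k$ have the same value under $v$.

(1) The diagonal torus of $\GL_k(\C)$ fixes $q$ and acts on $t$ by independent characters. This gives the assertion for $t$. The entries $u_{ij}=[1,\dots,j-1,i]/b_j$ with $i>j$ have value $0$, so they define a point $\bar u$ of $N$ over the residue field of $v$. If $v$ were not a Gauss extension from $\C(q,t)$, a nonzero polynomial with coefficients in the residue field of $\C(q,t)$ would vanish at $\bar u$. These coefficients are $N$-invariant, so the polynomial would vanish at $g\bar u$ for all $g\in N(\C)$. This is impossible, as these points are Zariski dense.

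(2) By (1), \eqref{eq:A} and \eqref{eq:form}, we have $A_{X_0}(v)=A(w;dq)+\sum\lambda_jv(a_{j,\mathrm q})$. Now use
\[
v(a_{j,\mathrm q})=\alpha_j+w(q_j)^-,\quad w(q_{k+1})=w(q_1),\quad A=A(w;dq)+2\sum_{j=1}^kw(q_j)^-.
\]

(3) Fix $j<k$, and let a prime denote the exchange of the rows $j$ and $j+1$. The three-term Pl\"ucker relations give
\[
a_{j,\epsilon}b_{j+1}=\pm b_ja'_{j+1,\epsilon}\pm b'_ja_{j+1,\epsilon},\qquad
c_{j+1}a_{j+2,\epsilon}=\pm a_{j+1,\epsilon}c'_{j+2}\pm a'_{j+1,\epsilon}c_{j+2}.
\]
Apply $v$ and minimize over $\epsilon$. We obtain $\alpha_j+v(b_{j+1})\ge v(b_j)+\alpha_{j+1}$ and $v(c_{j+1})+\alpha_{j+2}\ge\alpha_{j+1}+v(c_{j+2})$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:X0}}
Let $v$ be as above and put $\zeta_j=\xi_j-\eta_j$. Regard $F$ as a section on $(\PP^1)^k$ through \eqref{eq:mult}. The value of $v$ on \eqref{eq:W} is then
\[
\ell\sum\lambda_j\alpha_j+\sum(\tau_j^+\xi_j+\tau_j^-\eta_j)+w(F),
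\]
and $\tau_j^+\xi_j+\tau_j^-\eta_j=\frac12|\tau_j|d_j+\frac12\tau_j\zeta_j$. Hence \eqref{eq:cyc1} and Lemma~\ref{lemm:inv}(2) yield
\[
\mean_v(W_\tau)\le\ell A_{X_0}(v)+\tfrac12\sum_j\tau_j\zeta_j.
\]
The filtration defined by $v$ consists of $G$-submodules, so $v$ has the same mean on an isotypic component as on its multiplicity space. Average over $\tau$, let $\ell\to\infty$, and sum by parts using $P_k=0$. We get
\begin{equation}\label{eq:beta}
\beta(v)\ge-\tfrac12\sum_{j=1}^k\E(\tau_j)\zeta_j=\tfrac12\sum_{i=1}^{k-1}P_i(\zeta_{i+1}-\zeta_i)\ge0
\end{equation}
by Proposition~\ref{prop:bary} and Lemma~\ref{lemm:inv}(3).

Suppose that $\beta(v)=0$. Then $\xi_j$ and $\eta_j$ are independent of $j$, so $d_j=d$ for all $j$. Repeating the computation with \eqref{eq:cyc2} gives
\[
0\ge(A-kd)\,\E(\min_jr_j).
\]
The last factor is positive, since $\min_jr_j>0$ when all $\tau_j>0$. By Lemma~\ref{lemm:cycle} it follows that $A=kd$ and $|w(q_j)|=d$ for all $j$.

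Thus $A(w;\dlog q)=A-\sum|w(q_j)|=0$, and $w$ is monomial in $q$ by $(*)$. If $d>0$, the numbers $w(q_j)$ have the same sign, because $\delta(q_j,q_{j+1})>0$. So in every case $v(q_j)$ and $v(t_j)=\xi_j-w(q_j)^-$ are independent of $j$. By Lemma~\ref{lemm:inv}(1), $v$ is monomial in $(q,t,u)$, and it is a multiple of a weight valuation of the factor $(\C^*)^2$ of $G$. Theorem~\ref{theo:crit} finishes the proof.\qed

\section{The barycenter}\label{sect:bary}

This section is devoted to Proposition~\ref{prop:bary}. Since $P_i=P_{k-i}$, we assume $k\ge2i$.

\subsection{Comparison of densities}
Let $\varphi_0$ be the indicator function of $(-\infty,1]$, and put $\varphi_a(t)=(a-t^+)^+$ for $a=1,2$. For $a,b\in\{0,1,2\}$ define a density on $\R^r$ by
\[
f^r_{ab}(\tau)=\varphi_a(\tau_1)\varphi_b(-\tau_r)\prod_{j=2}^r(2-\tau_j^+-\tau_{j-1}^-)^+\prod_{j<l}\bigl(2(l-j)+\tau_j-\tau_l\bigr)^+.
\]
Write $\langle T\rangle_f$ for the mean of a function $T$ with respect to a density $f$, normalized to have mass one, and put $T_i=\tau_1+\dots+\tau_i$. The density \eqref{eq:density} is $f^k_{01}+f^k_{10}$. The two summands have equal mass, so
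\begin{equation}\label{eq:split}
2P_i=\langle T_i\rangle_{f^k_{01}}+\langle T_i\rangle_{f^k_{10}}.
\end{equation}

Each factor of $f^r_{ab}$ either depends on one variable or has the form $(g(\tau_j)-g'(\tau_l))^+$ with $g,g'$ nondecreasing. Hence $f=f^r_{ab}$ is log-supermodular, that is,
\[
f(\tau\vee\tau')f(\tau\wedge\tau')\ge f(\tau)f(\tau')
\]
for the coordinatewise maximum and minimum. This property survives multiplication by nonnegative functions of one variable. For such $f$, the FKG inequality (\cite{FKG,KR}) says that
\begin{equation}\label{eq:FKG}
\langle T\rangle_{Ff}\ge\langle T\rangle_f
\end{equation}
whenever $T$ and $F\ge0$ are nondecreasing on the support of $f$.

Let $a\in\{0,1\}$ and $r<k$, and fix $\tau_{r+1},\dots,\tau_k\in[-2,2]$. As a function of the other variables, $f^k_{ab}$ is proportional to
\begin{equation}\label{eq:cond}
f^r_{a2}\cdot\frac{(2-\tau_{r+1}^+-\tau_r^-)^+}{2-\tau_r^-}\prod_{j\le r<l}\bigl(2(l-j)+\tau_j-\tau_l\bigr)^+.
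\end{equation}
All the factors after $f^r_{a2}$ are nondecreasing. Each factor in the product remains so after division by its value at $\tau_l=-2$. Take $r=i$ and put
\[
x_j=\tau_j+2(i-j)+5\in[3,2i+4]\qquad(j\in[i]).
\]
Then \eqref{eq:FKG} gives the following.

\begin{lemma}\label{lemm:tilt}
Let $g>0$ be a continuous function on $[3,2i+4]$ such that the function $g(x)^{-1}\prod_{s=1}^{i}(x+2s-3)$ is nondecreasing. For $a=0,1$, let $M_a$ be the mean of $T_i$ for the density $f^i_{a2}\prod_jg(x_j)$. Then $2P_i\ge M_0+M_1$ and $M_0\ge M_1$.
\end{lemma}

The second inequality holds because $\varphi_0/\varphi_1$ is nondecreasing on $(-\infty,1)$.

We also need a determinantal form of the densities, familiar from the theory of splines (\cite{Ol}). Use the coordinates $x_j=\tau_j+2(r-j)+5$. For $r\ge2$, define functions $B_1,\dots,B_r$ of one variable by
\[
B_1(x_1)=\varphi_a(\tau_1)\varphi_2(-\tau_1),\qquad B_r(x_r)=\varphi_2(\tau_r)\varphi_b(-\tau_r),
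\]
and $B_j(x_j)=\varphi_2(\tau_j)\varphi_2(-\tau_j)$ for $1<j<r$. Then, on $x_1>\dots>x_r$,
\begin{equation}\label{eq:det}
2^{r-1}f^r_{ab}=\det\bigl(B_j(x_l)\bigr)\prod_{j<l}(x_j-x_l).
\end{equation}
Indeed, both sides vanish if a diagonal entry does. Otherwise the matrix is block triangular, with a $2\times2$ block wherever $\tau_{j-1}<0<\tau_j$ and with $1\times1$ blocks elsewhere. The formula then follows from $(2-y)(2-y')-yy'=2(2-y-y')$, with $y=\tau_j^+$ and $y'=\tau_{j-1}^-$.

\subsection{The case $i=1$}
Take $r=2$. Let $\sigma_1,\sigma_2$ be independent variables with densities proportional to $\varphi_a(t)\varphi_2(-t)$ and $\varphi_2(t)\varphi_b(-t)$. Expanding \eqref{eq:det} gives
\[
\langle\tau_1\rangle_{f^2_{ab}}=\frac{\bigl\langle\sigma_1(2+\sigma_1-\sigma_2)\bigr\rangle-\bigl\langle((\sigma_2-\sigma_1-2)^+)^2\bigr\rangle}{\langle2+\sigma_1-\sigma_2\rangle}.
\]
For $a=0,1,2$, the mean of $\sigma_1$ is $-\frac1{12},-\frac13,0$ respectively. Its density on $[-2,0]$ is $(2+t)/N_a$, with $N_0=N_2=4$ and $N_1=3$. Its second moment is $\frac12$ for $a=0,1$. The same data, with $b$ for $a$, describe $-\sigma_2$. In particular the subtracted term is $8/(45N_aN_b)$. We obtain
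\[
\langle\tau_1\rangle_{f^2_{01}}=\frac{187}{855},\quad
\langle\tau_1\rangle_{f^2_{10}}=-\frac{83}{855},\quad
\langle\tau_1\rangle_{f^2_{02}}=\frac{58}{345},\quad
\langle\tau_1\rangle_{f^2_{12}}=-\frac{49}{450}.
\]
For $k=2$, \eqref{eq:split} gives $P_1=\frac{52}{855}$. For $k\ge3$, \eqref{eq:FKG} and \eqref{eq:cond} with $r=2$ give $2P_1\ge\frac{58}{345}-\frac{49}{450}>0$.

\subsection{The cases $i=2,3,4$}
We may take $g(x)=x^2$ in Lemma~\ref{lemm:tilt}. Let $Q(x)$ be the mean of $\prod_j(x-x_j)$ for the density $f^i_{a2}\prod x_j^2$. By \eqref{eq:det},
\[
\int Q(x)x^2B_j(x)\,dx=0\qquad(j\in[i]).
\]
This is Heine's argument: after antisymmetrizing in $x,x_1,\dots,x_i$, the integrand contains a determinant with two equal rows.

Let $\Phi$ be the monic polynomial of degree $i+4$ such that $\Phi''$ is proportional to $x^2Q$ and $\Phi(3)=\Phi(5)=0$. Integrate the relations above by parts twice. Those for $j\ge2$ show that $\Phi$ vanishes at $3,5,\dots,2i+3$. So
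\[
\Phi(x)=(x^3-Bx^2+Cx+D)\prod_{j=1}^{i+1}(x-2j-1).
\]
The relation for $j=1$ reads
\begin{equation}\label{eq:end}
\Phi'(2i+4)=0\quad\text{if }a=0,\qquad\Phi(2i+4)=0\quad\text{if }a=1.
\end{equation}
Comparing the sums of the roots of $\Phi$ and $\Phi''$, we get
\[
M_a=\frac{i+2}{i+4}\bigl((i+1)(i+3)+B\bigr)-i(i+4).
\]
The coefficients of $x^2$ and $x^3$ in $\Phi$ vanish. These two linear equations express $C$ and $D$ in terms of $B$, and \eqref{eq:end} then determines $B$. The results are as follows, with decimals rounded.
\[
\begin{array}{c|c|cc|cc}
i&-C&B\ (a=0)&B\ (a=1)&M_0&M_1\\\hline
2&(960B+1575)/154&3.3161&2.7994&0.211&-0.134\\
3&(65292B+97335)/12290&5.8331&5.3194&0.309&-0.058\\
4&(2259264B+3128895)/476947&8.1964&7.6946&0.397&\phantom{-}0.021
\end{array}
\]
In each case $M_0+M_1>0$, so $P_i>0$ for all $k\ge2i$.

\subsection{The case $i\ge5$}
On $[3,2i+4]$, the logarithmic derivative of $\prod_{s=1}^i(x+2s-3)$ is at least $\sum_{s=1}^i(2i+2s+1)^{-1}$. This sum increases with $i$, and it exceeds $\kappa=0.302$ at $i=5$. So we may take $g(x)=e^{\kappa x}$ in Lemma~\ref{lemm:tilt}. Define $M_2$ in the same way as $M_0$ and $M_1$.

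For $a=1,2$, consider the uniform measure on real Gelfand--Tsetlin patterns whose top row $l_1>\dots>l_{i+2}$ has consecutive differences $a,2,\dots,2$. Write the row of length $i$ as $(l_{j+1}+\tau_j)_{j\in[i]}$. Then $\tau$ has density proportional to $f^i_{a2}$. Let $R_j$ be the sum of the row of length $j$.

Let first $a=2$. By Weyl's character formula for multiples of $\rho$, the centered weight of a pattern is distributed as $\sum_{j<l}U_{jl}(e_j-e_l)$, with the $U_{jl}$ independent and uniform on $[-1,1]$. So $T_i$ is distributed as a sum of $2i$ such variables, and
\[
M_2=2i\Bigl(\coth\kappa-\frac1\kappa\Bigr)\ge10\Bigl(\frac\kappa3-\frac{\kappa^3}{45}\Bigr)>1.
\]

Next we compare $a=1$ with $a=2$, keeping $l_2,\dots,l_{i+2}$ fixed. By Weyl group symmetry, $R_i$ has the same distribution as $\sum l_j-R_2$. Therefore
\[
M_a=l_1+l_{i+2}-\langle R_2\rangle,
\]
where the mean is taken for the density $e^{-\kappa R_2}$ on the polytope of patterns. This density is log-supermodular, since the polytope is closed under $\vee$ and $\wedge$. The polytope for $a=1$ is obtained from that for $a=2$ by lowering the upper bound of one coordinate. By the FKG inequality, this does not increase $\langle R_2\rangle$. Since $l_1$ drops by $1$, we conclude that
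\[
P_i\ge M_1\ge M_2-1>0.
\]
This proves Proposition~\ref{prop:bary}, and with it Theorem~\ref{theo:main}.

\section{An observation on pairs}\label{sect:pair}

Let $S$ be regular semisimple, $X=X(S)$, $D=\binom n2$ and $0<c<1$. Put $L=-K_{\Fl(\C^n)}-cX$. If the pair $(\Fl(\C^n),cX)$ is K-semistable, then the valuative criterion (\cite{Fu1,Li}) for the divisor $X$ requires
\[
1-c\ge\frac1{\mathrm{vol}(L)}\int_0^\infty\mathrm{vol}(L-tX)\,dt.
\]
The class $L-X$ is nef and $L-tX=(1-t)L+t(L-X)$. Hence $\mathrm{vol}(L-tX)\ge(1-t)^D\mathrm{vol}(L)$ for $0\le t\le1$, and the right-hand side is at least $1/(D+1)$. Thus the pair is K-unstable whenever $c>D/(D+1)$. The assertion on pairs in the conjecture of \cite{B+} can therefore hold only on a smaller range of $c$.

\end{document}
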